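\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\stx}{\mathfrak{X}}
\newcommand{\shf}{\mathcal{F}}
\newcommand{\shh}{\mathcal{H}}
\newcommand{\shl}{\mathcal{L}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shw}{\mathcal{W}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\RD}{\mathrm{D}}
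\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}

\begin{document}

\title{A short proof of constructibility and duality\\
for simple holonomic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\shl_0$ and $\shl_1$ be regular holonomic deformation-quantization
modules with smooth Lagrangian supports. Kashiwara and Schapira proved that
$\rhom(\shl_1,\shl_0)$ is perverse, that it is dual to $\rhom(\shl_0,\shl_1)$,
and that its microsupport lies in the normal cone of the two supports.
We prove this theorem, with its original growth conditions, by one computation
for monomials and two splittings. The theories of holonomic
$\mathcal D$-modules and of nuclear spaces are not used.
\end{abstract}

\section*{Introduction}
{\renewcommand{\thefootnote}{}%
\footnotetext{Mathematics Subject Classification: 53D55, 32C38, 32S60}}

On a complex symplectic manifold $\stx$, Polesello and Schapira~\cite{P-S}
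constructed an algebroid stack $\shw_\stx$ of deformation-quantization. It is
linear over the field $\cor$ of Laurent series $\sum_jc_j\tau^{-j}$ whose
coefficients grow at most like $C^jj!$.
Let $\shl_0$ and $\shl_1$ be bounded complexes of $\shw_\stx$-modules with
regular holonomic cohomology, supported by smooth Lagrangian submanifolds
$\Lambda_0$ and $\Lambda_1$. The main theorem of Kashiwara and
Schapira~\cite{K-S2} says that $\rhom_{\shw_\stx}(\shl_1,\shl_0)$ is
$\C$-constructible over $\cor$, has its microsupport in
$C(\Lambda_0,\Lambda_1)$, and is dual to $\rhom_{\shw_\stx}(\shl_0,\shl_1)$.

Their proof bounds the microsupport by means of a propagation theorem and of
Kashiwara's theorem on the characteristic variety of $\mathcal D[s]f^s$. Weak
constructibility then comes from the isotropy of the normal cone, which they
deduce from Hironaka's theorem. Finiteness comes from Houzel's theorem on
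nuclear morphisms, and duality from a Serre duality over $\cor$ developed for
the purpose. The proof given here keeps only Hironaka's theorem from this list.
Otherwise it uses Cartan's Theorem~B, the Dolbeault lemma and standard
operations on sheaves.

Locally, the complex to be studied is the twisted de Rham complex $K_f$, with
differential $d+\tau\,df\wedge$, of a holomorphic function $f$. The duality
pairing is the wedge product (\S~\ref{sec:W}). We proceed in three steps.

First, if $f$ is a monomial, then $K_f$ and its compactly supported dual are
given by an explicit matrix and its transpose. Both cohomologies are computed
by summing a geometric series (\S~\ref{sec:mon}).

Next, for any $f$, the complex $K_f$ together with its pairing is a direct
summand of the direct image of the corresponding complex on a resolution of
singularities. This gives constructibility and duality at the same time
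(\S~\ref{sec:dual}).

Finally, duality forces $K_f$ to be a direct summand of a twisted de Rham
complex with larger coefficients. There $\tau$ acts as $\partial_t$ and the
twist is removed by the substitution $s=t-f(x)$, so that the bound on the
microsupport can be read off (\S~\ref{sec:proof}).

Several ingredients come from earlier work. The local model and the use of the
Borel transform are as in~\cite{K-S2}. Sorting forms by their exponents in the
normal crossing case is classical; see Steenbrink~\cite{St}. Splitting a
pull-back by integration of currents is also classical; see Wells~\cite{We}.
The action of $\tau^{-1}$ by integration from a base point is that of Bony and
Schapira~\cite{Bo-S}. Closest to our second step is the work of
Sabbah~\cite{Sa} and Sabbah and Saito~\cite{S-S}, who compare the formal
twisted de Rham complex with vanishing cycles. In particular, \cite{S-S} uses
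a splitting to reduce a statement at infinity to normal crossings. Their local
finiteness results rest on the regular holonomicity of Gauss--Manin systems
and on Barlet and Saito~\cite{Ba-S}. What we add is to carry the pairing
through the monomial computation and the splitting, and to derive the bound on
the microsupport from duality.

Over the formal field $\C((\tau^{-1}))$, constructibility and duality hold for
all holonomic modules~\cite[Ch.~7]{K-S3}, and Gunningham and
Safronov~\cite{G-S} have identified the perverse sheaf attached to two smooth
Lagrangians. The formal theorem does not contain the theorem over $\cor$,
which fails without regularity (Remark~\ref{rem:formal}).

\section{$\shw$-modules and twisted de Rham complexes}\label{sec:W}

Our notation for sheaves is that of~\cite{K-S1}. Let $X$ be a complex manifold
of dimension $n$, and set $\RD'=\rhom_{\cor_X}(\,\cdot\,,\cor_X)$.

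Let $\shf$ be a sheaf of holomorphic forms, of $C^\infty$ forms or of currents
on $X$. We write $\shf^\tau(0)$ for the sheaf of formal series
$\sum_{j\geq0}\alpha_j\tau^{-j}$, $\alpha_j\in\shf$, such that, locally on $X$,
the sequence $\alpha_j/(C^jj!)$ is bounded in the usual topology for some
$C>0$. We set $\shf^\tau=\bigcup_m\tau^m\shf^\tau(0)$. Thus
$\cor=\sho^\tau_{\rm pt}$. Continuous linear operators act on these series term
by term. Since $i!\,j!\leq(i+j)!$, a series of smooth forms may be multiplied
by a series of forms or of currents.

The Borel transform $\tau^{-j}\mapsto t^j/j!$ identifies the sheaf of vector
spaces $\sho_X^\tau(0)$ with $\sho_{X\times\C}|_{t=0}$. Cohomology on a compact
set commutes with filtrant inductive limits. Hence, if $T$ is a product of
points, circles and closed discs in a chart, Cartan's Theorem~B gives
\begin{equation}\label{eq:B}
H^i(T;\sho_X^\tau)=0\quad\text{for }i>0.
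\end{equation}

\begin{definition}
For a holomorphic function $f$ on $X$, we set
\[
K_f=(\Omega_X^{\bullet,\tau},\ d+\tau\,df\wedge),
\]
a complex in degrees $0,\dots,n$. By the Poincar\'e lemma, $K_0\simeq\cor_X$.
We denote by
\[
\theta_f\colon K_f\to\RD'K_{-f}
\]
the morphism defined by the wedge product $K_f\otimes_\cor K_{-f}\to K_0$.
\end{definition}

We now recall the local description of $\shw$-modules from~\cite{P-S,D-S}.
Let $X$ be open in $\C^n$, let $(x;u)$ be the coordinates on $T^*X$ and let
$\pi\colon T^*X\to X$ be the projection. In a small Darboux chart,
$\shw_\stx$-modules are modules over the sheaf of rings $\shw=\shw_{T^*X}$.
Its sections are the symbols $P\in\sho^\tau_{T^*X}$, with the product
\[
P\circ Q=\sum_{\gamma\in\N^n}\frac{\tau^{-|\gamma|}}{\gamma!}\,
\partial_u^\gamma P\,\partial_x^\gamma Q.
\]
It contains $\pi^{-1}\sho_X^\tau$ and the operators $\partial_i=\tau u_i$.
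For $f$ holomorphic on $X$, write $f_i=\partial f/\partial x_i$ and set
\[
\Gamma_f=\{u=df(x)\},\qquad
\shm_f=\shw\Big/\sum_i\shw\,(\partial_i-\tau f_i).
\]
We shall use the following standard facts.
\begin{enumerate}[{\rm(W1)}]
\item
The module $\shm_f$ is supported by $\Gamma_f$, and on $\Gamma_f$ it is freely
generated over $\pi^{-1}\sho_X^\tau$ by the class of $1$. The Koszul complex of
the commuting operators $\partial_i-\tau f_i$ is a free resolution of $\shm_f$.
(For $f=0$ this is seen on symbols, since $P\circ\partial_i=\tau u_iP$. The
quantized symplectic transformation $\partial_i\mapsto\partial_i-\tau f_i$
gives the general case.)
\item
A simple module along $\Gamma_f$ is locally isomorphic to $\shm_f$. A regular
holonomic module supported by $\Gamma_f$ is locally a finite direct sum of
copies of $\shm_f$. (See \cite[\S~9]{D-S}. It makes no difference whether
regularity is required everywhere or only at generic points;
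see~\cite[\S~3]{Sc}.)
\item
Near a common point, two smooth Lagrangian submanifolds are $\Gamma_0$ and
$\Gamma_f$ in a suitable Darboux chart. (Make the first one the zero-section.
Then apply $(x;u)\mapsto(x+Qu;u)$, with $Q$ a generic symmetric matrix, to make
the second one transversal to the fiber.)
\end{enumerate}
We identify $X$ with $\Gamma_0$, and sheaves on $X$ with their extensions by
zero.

\begin{lemma}\label{le:model}
The complex $K_f$ is acyclic outside $\{df=0\}$. There are isomorphisms
\[
\rhom_\shw(\shm_f,\shm_0)\simeq K_{-f},\qquad
\rhom_\shw(\shm_0,\shm_f)\simeq K_f
\]
under which composition, with values in
$\rhom_\shw(\shm_0,\shm_0)\simeq K_0$, is the wedge product.
\end{lemma}

\begin{proof}
Write the Koszul resolution of $\shm_f$ as
$P_f=\shw\otimes\bigwedge(dx_1,\dots,dx_n)\,[n]$, with differential
\[
\delta_f(w\otimes\eta)=\sum_iw\,(\tau f_i-\partial_i)\otimes dx_i\wedge\eta.
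\]
For $\alpha=h\,dx_I$ with $h\in\sho_X^\tau$, set
$\mu(\alpha)(w\otimes\eta)=wh\otimes dx_I\wedge\eta$. Then
$\mu(\alpha)\mu(\beta)=\mu(\alpha\wedge\beta)$ and, for two functions $f$ and
$g$,
\[
\delta_g\,\mu(\alpha)-(-1)^{|I|}\mu(\alpha)\,\delta_f
=\mu\bigl(d\alpha+\tau\,d(g-f)\wedge\alpha\bigr).
\]
So $\mu\colon\pi^{-1}K_{g-f}\to\shom^\bullet_\shw(P_f,P_g)$ is a morphism of
complexes which takes wedge products to compositions. It is a quasi-isomorphism
on $\Gamma_g$. Indeed, by (W1), its composite with the quasi-isomorphism
$\shom^\bullet_\shw(P_f,P_g)\to\shom^\bullet_\shw(P_f,\shm_g)$ is bijective
there.

Taking $g=0$ gives the first isomorphism. It follows that $K_{-f}$, and
likewise $K_f$, is acyclic outside $\Gamma_0\cap\Gamma_f=\{df=0\}$. The
morphism $\mu\colon K_f\to\shom^\bullet_\shw(P_0,P_f)|_{\Gamma_0}$ is a
quasi-isomorphism at the points of this set, and both complexes are acyclic
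elsewhere. This gives the second isomorphism.
\end{proof}

\section{The monomial case}\label{sec:mon}

Call a family $(c_b)$ of elements of $\cor$, indexed by a subset of $\Z^n$,
\emph{admissible} if, after multiplication of the whole family by a power of
$\tau$,
\begin{equation}\label{eq:adm}
c_b=\sum_{j\geq0}c_{b,j}\tau^{-j},\qquad
|c_{b,j}|\leq C^{j+1}j!\,e^{-\delta|b|}
\end{equation}
for some $C,\delta>0$. By Cauchy's inequalities, the sections of $\sho^\tau$ on
a product of unit circles and closed unit discs are the series $\sum c_by^b$
with admissible coefficients, where $b_i\geq0$ if the $i$-th factor is a disc.
For $\varepsilon=0,1$, let $S_\varepsilon$ be the space of series
$\sum_{m\geq\varepsilon}c_mz^m$ in one variable with admissible coefficients.

\begin{lemma}\label{le:shift}
Let $q\in\Z$ and let $w_m$ $(m\geq1)$ be complex numbers with $|w_m|\leq Mm$.
Define $N\colon S_1\to S_1$ by $(Nc)_m=w_mc_{m+q}$, where $c_m=0$ for $m\leq0$.
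Then $1+\tau^{-1}N$ is bijective.
\end{lemma}

\begin{proof}
We check that the formal inverse $\sum_l(-\tau^{-1}N)^l$ preserves
admissibility. Let $c$ satisfy \eqref{eq:adm}. We have
$(N^lc)_m=w_{m,l}\,c_{m+lq}$ with
\[
|w_{m,l}|\leq M^l(m+l|q|)^l\leq(2M/\delta)^l\,l!\,e^{\delta(m+l|q|)/2}.
\]
The coefficient of $z^m\tau^{-j}$ in $\sum_l(-\tau^{-1}N)^lc$ is therefore
bounded by
\[
\sum_{l\leq j}|w_{m,l}|\,C^{j-l+1}(j-l)!\,e^{-\delta(m-l|q|)}
\leq j!\,e^{-\delta m/2}\sum_{l\leq j}C^{j-l+1}
\bigl(2Me^{2\delta|q|}/\delta\bigr)^l,
\]
and the last sum grows at most exponentially in $j$.
\end{proof}

\begin{proposition}\label{pro:mon}
Let $g$ be a holomorphic function on a complex manifold $Y$ of dimension $n$.
Assume that $g$ has no critical point outside $g^{-1}(0)$, and that near each
point of $g^{-1}(0)$ it is a monomial in suitable coordinates. Then $K_g$ is
$\C$-constructible and $\theta_g$ is an isomorphism.
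\end{proposition}

\begin{proof}
Both $K_g$ and $K_{-g}$ are acyclic outside $g^{-1}(0)$. Fix a point of
$g^{-1}(0)$ and a small polydisc $U$ centered at it, in coordinates as in the
statement. After rescaling, $U$ is the unit polydisc and $g=\lambda y^a$, where
$\lambda\neq0$ and $a=(a_1,\dots,a_r,0,\dots,0)$ with $a_1,\dots,a_r>0$.

\medskip\noindent
(a) \emph{A matrix and its transpose.}
Set $\eta_i=dy_i/y_i$, and identify $b\in\Z^n$ with the form $\sum b_i\eta_i$.
The complex $E=\Gamma(\overline U;K_g)$ consists of the series, with admissible
coefficients, in the forms
\begin{equation}\label{eq:basis}
y^b\eta_I,\qquad b\in\N^n,\quad I\subset\{i\,;\,b_i>0\}.
\end{equation}
Its differential is
\begin{equation}\label{eq:nabla}
\nabla(y^b\eta_I)=y^b\,b\wedge\eta_I+\lambda\tau\,y^{b+a}\,a\wedge\eta_I.
\end{equation}

To compute $\rsect_c(U;\sho^\tau)$, resolve $\C_U$ by the exterior product of
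$n$ copies of $\C_{\overline\Delta}\to\C_{\partial\Delta}$, where $\Delta$ is
the unit disc, and tensor with $\sho^\tau$. By \eqref{eq:B} we may take
sections term by term. The resulting complex of Laurent series splits according
to the signs of the exponents. All parts are acyclic except the one where every
exponent is negative, which sits in degree $n$. Hence
\[
\rsect_c(U;K_{-g})\simeq E'[-n],
\]
where $E'$ is the quotient of $\Gamma((\partial\Delta)^n;K_{-g})$ obtained by
discarding the terms $y^bdy_I$ in which some $b_i\geq0$. This identification is
compatible with multiplication by forms defined near $\overline U$. Applied to
$K_0$, it shows that the residue, that is, the coefficient of
$\eta_1\wedge\dots\wedge\eta_n$, is an isomorphism
$H^{2n}_c(U;\cor_Y)\simeq\cor$. So, up to a non-zero constant, the map
\begin{equation}\label{eq:pair}
H^j(E)\to H^j(U;\RD'K_{-g})\simeq\mathrm{Hom}_\cor(H^{n-j}(E'),\cor)
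\end{equation}
induced by $\theta_g$ is given by the residue of the wedge product.

The elements of $E'$ are the series, with admissible coefficients, in the forms
$y^{-b}\eta_{I^c}$, where $(b,I)$ is as in \eqref{eq:basis} and $I^c$ is the
complement of $I$. Up to signs, these forms are dual to the forms
\eqref{eq:basis}. Since exact forms have no residue, the differential of $E'$
is, up to a sign in each degree, the transpose of the matrix \eqref{eq:nabla}.
We split both complexes according to whether $b\in\Q a$ or not.

\medskip\noindent
(b) \emph{The part $b\notin\Q a$.}
Let $b'$ be the orthogonal projection of $b$ on $a^\perp$ and set
$v(b)=b'/\|b'\|^2$. These vectors are bounded, because $\|a\|^2b'$ is a
non-zero integral vector. They satisfy
\[
\langle v(b),b\rangle=1,\qquad\langle v(b),a\rangle=0,\qquad v(b+a)=v(b).
\]
Define $h(y^b\eta_I)=y^b\iota_{v(b)}\eta_I$, where $\iota$ is the interior
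product. Then $\nabla h+h\nabla=1$ by \eqref{eq:nabla}. Both $h$ and its
transpose preserve admissibility, so this part is acyclic in $E$ and in $E'$.

\medskip\noindent
(c) \emph{The part $b\in\Q a$.}
Set $q=\gcd(a_1,\dots,a_r)$ and $z=y^{a/q}$. The monomials which occur are the
powers of $z$. Replace $\eta_1$ with $dz/z$ in the basis $\eta_1,\dots,\eta_r$.
For $J\subset\{2,\dots,r\}$ we have
\[
\nabla(z^m\eta_J)=L(z^m)\,\frac{dz}{z}\wedge\eta_J,\qquad
L(z^m)=mz^m+\lambda q\tau z^{m+q}.
\]
Thus this part of $E$ is the direct sum over $J$ of the complexes
$L\colon S_\varepsilon\to S_1$, placed in degrees $|J|$ and $|J|+1$. Here
$\varepsilon=0$ if $J=\emptyset$ and $\varepsilon=1$ otherwise. Now
\[
L=\lambda q\tau\,(1+\tau^{-1}N)\circ z^q,\qquad
(Nc)_m=\frac{m}{\lambda q}\,c_{m+q}.
\]
By Lemma~\ref{le:shift}, applied with $q$ and with $-q$, the operator
$1+\tau^{-1}N$ and its transpose are bijective. We may therefore replace $L$
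with the shift $z^q\colon S_\varepsilon\to S_1$. This shift is injective, and
the $z^m$ with $1\leq m<q+\varepsilon$ form a basis of its cokernel. Its
transpose is surjective, with kernel spanned by the dual vectors. Hence
\eqref{eq:pair} is bijective. Since $N$ kills these $z^m$, we also find that
$H^\bullet(E)$ has the finite basis
\begin{equation}\label{eq:coh}
z^m\,\frac{dz}{z}\wedge\eta_J,\qquad
J\subset\{2,\dots,r\},\quad1\leq m<q+\varepsilon.
\end{equation}

\medskip\noindent
(d) Letting $U$ shrink, we see that $\theta_g$ is an isomorphism at the chosen
point, and that \eqref{eq:coh} is a basis of the stalk of $H^\bullet(K_g)$
there. These forms do not involve $y_{r+1},\dots,y_n$, so they give a basis at
all nearby points of $\{y_1=\dots=y_r=0\}$. Therefore $H^\bullet(K_g)$ is
locally constant of finite rank on the set of points where $g^{-1}(0)$ has
exactly $r$ branches.
\end{proof}

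\section{Duality for twisted de Rham complexes}\label{sec:dual}

Let $A_f$ and $B_f$ be the complexes defined as $K_f$, with all $C^\infty$
forms and all currents, respectively, in place of holomorphic forms. Their
terms are fine sheaves.

\begin{lemma}\label{le:dolb}
The inclusions $K_f\subset A_f\subset B_f$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Filtering by the holomorphic degree, we are reduced to the Dolbeault lemma for
series. The usual proof of that lemma cuts off and convolves with $1/\pi x_i$,
one variable at a time. For forms as well as for currents, it gives a
$\overline\partial$-primitive on a smaller polydisc by a continuous linear
operator, which we apply term by term. In degree $0$, a family of holomorphic
functions which is bounded as a family of distributions is locally uniformly
bounded, by the mean value property.
\end{proof}

\begin{theorem}\label{th:dual}
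For every holomorphic function $f$ on $X$, the complex $K_f$ is
$\C$-constructible and $\theta_f$ is an isomorphism.
\end{theorem}

\begin{proof}
We work near a point $x_0$ and may assume that $f(x_0)=0$. The case $f=0$ is
clear. Otherwise, shrink $X$ so that $f$ has no critical point outside
$f^{-1}(0)$. By Hironaka's theorem~\cite{Hi}, after shrinking $X$ again, there
is a proper morphism of complex manifolds $p\colon Y\to X$ which is an
isomorphism over $\{f\neq0\}$ and such that $g=f\circ p$ is locally a monomial
along $g^{-1}(0)$. Proposition~\ref{pro:mon} applies to $g$.

Pull-back of forms and direct image of currents give morphisms of complexes
\[
A_{\pm f}\xrightarrow{\ p^*\ }p_*A_{\pm g}\xrightarrow{\ \int_p\ }B_{\pm f}.
\]
Their composite is the inclusion, because $p$ is an isomorphism outside sets of
measure zero. By Lemma~\ref{le:dolb}, they exhibit $K_{\pm f}$ as a direct
summand of $Rp_*K_{\pm g}$. Proper direct images preserve
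$\C$-constructibility \cite[Prop.~8.5.7]{K-S1}, so $K_f$ is $\C$-constructible.

The pairing $(\alpha,\beta)\mapsto\int_p\alpha\wedge\beta$, with values in
$B_0\simeq\cor_X$, defines a morphism
$\Theta\colon Rp_*K_g\to\RD'Rp_*K_{-g}$. It factors as
\[
Rp_*K_g\to Rp_*\rhom(K_{-g},\cor_Y)\to Rp_*\rhom(K_{-g},p^!\cor_X)
\simeq\RD'Rp_*K_{-g}.
\]
The first arrow is the isomorphism $Rp_*\theta_g$, and the last isomorphism is
Verdier duality. The middle arrow comes from the morphism
$\cor_Y\to p^!\cor_X\simeq\cor_Y$ adjoint to $\int_p$. This is a locally
constant scalar, and it is non-zero since $p$ is an isomorphism on a dense open
subset. Hence $\Theta$ is an isomorphism.

By the projection formulas
$\int_p(p^*\alpha\wedge\beta)=\alpha\wedge\int_p\beta$ and
$\int_p(\alpha\wedge p^*\beta)=(\int_p\alpha)\wedge\beta$, the diagram
\[
\xymatrix@C=4em{
K_f\ar[r]^-{p^*}\ar[d]_-{\theta_f}
 &Rp_*K_g\ar[r]^-{\int_p}\ar[d]^-{\Theta}
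 &K_f\ar[d]^-{\theta_f}\\
{\RD'K_{-f}}\ar[r]^-{\RD'\int_p}
 &{\RD'Rp_*K_{-g}}\ar[r]^-{\RD'p^*}
 &{\RD'K_{-f}}
}
\]
commutes. In each row the composite is the identity. So $\theta_f$ is a retract
of an isomorphism, hence an isomorphism.
\end{proof}

\section{Statement of the main theorem}\label{sec:main}

Let $\stx$ be a complex symplectic manifold of dimension $2n$. We identify
$T\stx$ with $T^*\stx$ by the symplectic form, and write $\RD_\stx$ for Verdier
duality over $\cor$. Let $\Db_{\rm rh}(\shw_\stx)$ be the triangulated category
of bounded complexes with regular holonomic cohomology. For two of its objects,
the duality morphism
\begin{equation}\label{eq:natural}
\rhom_{\shw_\stx}(\shl_1,\shl_0)\to
\RD_\stx\bigl(\rhom_{\shw_\stx}(\shl_0,\shl_1[2n])\bigr)
\end{equation}
is defined in \cite[\S~6]{K-S2} in two stages. If $\shl_0$ is simple along a
smooth Lagrangian submanifold $\Lambda_0$, it is given by composition,
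\[
\rhom_{\shw_\stx}(\shl_1,\shl_0)\otimes_\cor\rhom_{\shw_\stx}(\shl_0,\shl_1)
\to\rhom_{\shw_\stx}(\shl_0,\shl_0)\simeq\cor_{\Lambda_0},
\]
the dualizing complex of $\Lambda_0$ being $\cor_{\Lambda_0}[2n]$. In general,
it is the morphism attached in this way to the pair
\begin{equation}\label{eq:diag}
\bigl(\shl_1\mathbin{\underline{\boxtimes}}\RD'_{\rm w}\shl_0,\
\mathcal C_{\Delta}\bigr)\quad\text{on }\stx\times\stx^a.
\end{equation}
Here $\stx^a$ carries the opposite symplectic form, $\mathcal C_\Delta$ is the
simple module along the diagonal given locally by the bimodule $\shw$, and
$\RD'_{\rm w}=\rhom_{\shw_\stx}(\,\cdot\,,\mathcal C_\Delta)$.

\begin{theorem}[Kashiwara--Schapira \cite{K-S2}]\label{th:main}
For $i=0,1$, let $\Lambda_i\subset\stx$ be a smooth Lagrangian submanifold and
let $\shl_i\in\Db_{\rm rh}(\shw_\stx)$ have its support in $\Lambda_i$. Set
$F=\rhom_{\shw_\stx}(\shl_1,\shl_0)$. Then
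\begin{enumerate}[{\rm(i)}]
\item
$F$ is $\C$-constructible over $\cor$ and
$SS(F)\subset C(\Lambda_0,\Lambda_1)$,
\item
the morphism \eqref{eq:natural} is an isomorphism.
\end{enumerate}
\end{theorem}

The proof is completed in \S~\ref{sec:proof}.

\begin{corollary}\label{cor:perv}
If $\shl_0$ and $\shl_1$ are concentrated in degree $0$, then $F[n]$ is
perverse.
\end{corollary}

The shift comes from the usual normalization, in which $\cor_{\Lambda_0}[n]$ is
perverse.

\begin{proof}
By duality, it suffices to prove that
$\dim\operatorname{supp}H^j(F)\leq n-j$ for all $j$. By (W2), (W3) and
Lemma~\ref{le:model}, we may take $F=K_f$. Let $\Sigma$ be a stratum of
dimension $d$ on which $H^\bullet(K_f)$ is locally constant and non-zero, and
let $j$ be the highest degree which occurs on it. In a small chart adapted to
$\Sigma$, choose a product of $d$ circles $T\subset\Sigma$. The cohomology
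sheaves are constant on $T$, so
\[
H^{j+d}(T;K_f)\simeq H^d(T;H^j(K_f))\neq0.
\]
By \eqref{eq:B}, $\rsect(T;K_f)$ lies in degrees $\leq n$. Hence $d\leq n-j$.
\end{proof}

\begin{remark}\label{rem:formal}
On $T^*\C$, the holonomic module $\shm=\shw/\shw(1-\tau^{-1}\partial_x^2)$ is
supported by the zero-section. The operator $1-\tau^{-1}\partial_x^2$ is
bijective on formal series. But the preimage of $(x-c)^{-1}$ is
$\sum_j(2j)!\,(x-c)^{-2j-1}\tau^{-j}$, which is nowhere a section of
$\sho^\tau$. So $\rhom_\shw(\shm,\shm_0)$ has a non-zero $H^1$ at every point
of $\C$ and violates the conclusion of Corollary~\ref{cor:perv}, although its
formal counterpart vanishes.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

It remains essentially to bound the microsupport of $K_f$. Let $X$ be open in
$\C^n$, let $t$ be the coordinate on $\C$, and set
\[
Z=\{\operatorname{Re}t\leq0\}\subset X\times\C,\qquad
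\shh_X=H^1_Z(\sho_{X\times\C})|_{t=0}.
\]
A germ of $\shh_X$ at $x$ is represented by a holomorphic function on
$U\times\Delta^+$, modulo those which extend to $U\times\Delta$. Here $U$ is a
small ball centered at $x$, $\Delta$ is a small disc centered at $0$, and
$\Delta^+=\Delta\cap\{\operatorname{Re}t>0\}$. The sheaves
$H^i_Z(\sho_{X\times\C})|_{t=0}$ vanish for $i\neq1$, by analytic continuation
and Theorem~B.

\begin{lemma}\label{le:action}
The action of $\sho_X$ on $\shh_X$ extends to an action of the ring
$\sho_X^\tau$ in which $\tau$ acts as $\partial_t$. The derivations
$\partial/\partial x_i$ satisfy the Leibniz rule for this action.
\end{lemma}

\begin{proof}
Choose $t_0\in\Delta^+$ and set $(\mathrm Ih)(x,t)=\int_{t_0}^th(x,s)\,ds$.
For $\alpha=\sum_{j\geq0}\alpha_j\tau^{-j}$ in $\sho_X^\tau(0)$, set
$\alpha h=\sum_j\alpha_j\mathrm I^jh$. Since
\[
|\mathrm I^jh(x,t)|\leq\frac{|t-t_0|^j}{j!}\sup_{s\in[t_0,t]}|h(x,s)|,
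\]
this series converges absolutely and locally uniformly on $U\times\Delta^+$ if
$U$ and $\Delta$ are small. It converges on $U\times\Delta$ if $h$ is
holomorphic there. The series formed with two base points $t_0$ and $t_1$
differ by
\[
\int_{t_0}^{t_1}\sum_{j\geq1}\alpha_j(x)\frac{(t-s)^{j-1}}{(j-1)!}\,h(x,s)\,ds,
\]
which is holomorphic on $U\times\Delta$. So $\alpha h$ is well defined in
$\shh_X$. Associativity and the Leibniz rule are checked term by term. Finally,
$\mathrm I$ induces the inverse of $\partial_t$ on $\shh_X$, so the action
extends to $\sho_X^\tau$.
\end{proof}

We may now form the complex of $\cor_X$-modules
\[
K_f(\shh)=(\Omega_X^\bullet\otimes_{\sho_X}\shh_X,\ d+\tau\,df\wedge).
\]
Let $V\subset T^*X$ be the closure of
$\{(x;\lambda\,df(x))\,;\,x\in X,\ \lambda\in\C\}$.

\begin{lemma}\label{le:SS}
One has $SS(K_f(\shh))\subset V$.
\end{lemma}

\begin{proof}
The microsupport does not depend on the base field, so we work over $\C$.
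Set $s=t-f(x)$. In the coordinates $(x,s)$ on $X\times\C$, the operator
$d_x+df\wedge\partial_t$ becomes $d_x$. By the Poincar\'e lemma with a
parameter, it makes $\Omega_X^\bullet\otimes_{\sho_X}\sho_{X\times\C}$ a
resolution of the inverse image sheaf $G=s^{-1}\sho_\C$. Hence the extension by
zero of $K_f(\shh)$ to $X\times\C$ is isomorphic to
\begin{equation}\label{eq:G}
\C_{\{t=0\}}\otimes\rhom(\C_Z,G)\,[1].
\end{equation}
Since $s$ is a submersion, $SS(G)$ consists of multiples of $ds=dt-df$
\cite[Prop.~5.4.5]{K-S1}. So it is contained in the closed set
$V\times T^*\C$.

By \cite[Cor.~6.4.5]{K-S1}, every point of the microsupport of
$G_1\otimes G_2$ or of $\rhom(G_1,G_2)$ is a limit of points
$(w_m;\zeta_m\pm\zeta'_m)$, with $(w_m;\zeta_m)\in SS(G_2)$,
$(w'_m;\zeta'_m)\in SS(G_1)$ and $w_m-w'_m\to0$. For $G_1=\C_Z$ or
$G_1=\C_{\{t=0\}}$, the covectors $\zeta'_m$ have no component along $X$. So
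the microsupport of \eqref{eq:G} is still contained in $V\times T^*\C$.
Finally, the microsupport of a direct image by a closed embedding is the full
inverse image of the original microsupport under restriction of covectors
\cite[Prop.~5.4.4]{K-S1}. This gives the result.
\end{proof}

\begin{lemma}\label{le:summand}
The complex $K_f$ is a direct summand of $K_f(\shh)$ in $\Db(\cor_X)$. In
particular, $SS(K_f)\subset V$.
\end{lemma}

\begin{proof}
By the Poincar\'e lemma with a parameter, $K_0(\shh)$ is a resolution of the
constant sheaf whose stalk is the $\cor$-vector space $\shh_{\rm pt}$. Let
$h\in\shh_{\rm pt}$ be the class of $1/t$. It is non-zero, so there is a
$\cor$-linear form $\ell$ on $\shh_{\rm pt}$ with $\ell(h)=1$. The pairing
\[
K_f(\shh)\otimes_\cor K_{-f}\xrightarrow{\ \wedge\ }K_0(\shh)
\simeq(\shh_{\rm pt})_X\xrightarrow{\ \ell\ }\cor_X
\]
defines a morphism $K_f(\shh)\to\RD'K_{-f}$. Its composite with the morphism
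$K_f\to K_f(\shh)$, $\alpha\mapsto\alpha h$, is $\theta_f$. By
Theorem~\ref{th:dual}, this is an isomorphism.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Both assertions are local, and trivial outside $\Lambda_0\cap\Lambda_1$.

\medskip\noindent
(i) The assertion is stable under shifts and distinguished triangles in each
variable. By (W2) and (W3), we may thus assume that $\shl_0=\shm_0$ and
$\shl_1=\shm_f$. By Lemma~\ref{le:model}, $F$ is the extension by zero of
$K_{-f}$, which is $\C$-constructible by Theorem~\ref{th:dual}. By
Lemmas~\ref{le:model} and~\ref{le:summand},
\[
SS(K_{-f})\subset V\cap\pi^{-1}\{df=0\}.
\]
Let $(x;\xi)$ belong to the right-hand side. It is a limit of points
$(x_m;df(x_m)/\epsilon_m)$ with $\epsilon_m\in\C^\times$ and $\epsilon_m\to0$.
(If $\xi\neq0$, the condition $\epsilon_m\to0$ follows from $df(x)=0$. If
$\xi=0$, take $x_m=x$.) We may even take $\epsilon_m>0$. Indeed, the closure of
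$\{(x',\xi',\epsilon)\,;\,\epsilon\xi'=df(x'),\ \epsilon\neq0\}$ is an analytic
set, on which the function $\epsilon$ is not constant near $(x,\xi,0)$ and is
therefore open at that point.

So $SS(K_{-f})$ and its opposite lie in
$C_{\Lambda_0}(\Lambda_1)\subset T_{\Lambda_0}\stx\simeq T^*X$. The symplectic
form identifies the restriction $T^*\stx|_{\Lambda_0}\to T^*\Lambda_0$ with the
projection $T\stx|_{\Lambda_0}\to T_{\Lambda_0}\stx$. The inverse image of
$SS(K_{-f})$ under the first map is $SS(F)$. That of
$C_{\Lambda_0}(\Lambda_1)$ under the second is, up to sign,
$C(\Lambda_0,\Lambda_1)$. Hence $SS(F)\subset C(\Lambda_0,\Lambda_1)$.

\medskip\noindent
(ii) The Koszul resolution shows that $\RD'_{\rm w}$ takes a simple module to a
shifted simple module, and that an exterior product of simple modules is
simple. So the pair \eqref{eq:diag} again satisfies the hypotheses of the
theorem, with supports in $\Lambda_1\times\Lambda_0$ and in the diagonal. By
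the definition of \eqref{eq:natural}, we may therefore assume that $\shl_0$ is
simple. Then \eqref{eq:natural} is a morphism of triangulated functors of
$\shl_1$, and we reduce as in (i) to $\shl_0=\shm_0$ and $\shl_1=\shm_f$. By
Lemma~\ref{le:model}, the morphism \eqref{eq:natural} is now $\theta_{-f}$,
which is an isomorphism by Theorem~\ref{th:dual}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba-S} D.~Barlet and M.~Saito,
{\em Brieskorn modules and Gauss--Manin systems for non-isolated hypersurface
singularities,}
J. London Math. Soc. (2) {\bf 76} p.~211--224 (2007).

\bibitem{Bo-S} J.-M.~Bony and P.~Schapira,
{\em Propagation des singularit\'es analytiques pour les solutions des
\'equations aux d\'eriv\'ees partielles,}
Ann. Inst. Fourier {\bf 26} p.~81--140 (1976).

\bibitem{D-S} A.~D'Agnolo and P.~Schapira,
{\em Quantization of complex Lagrangian submanifolds,}
Adv. Math. {\bf 213} p.~358--379 (2007), arXiv:math/0506064.

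\bibitem{G-S} S.~Gunningham and P.~Safronov,
{\em Deformation quantization and perverse sheaves,}
arXiv:2312.07595.

\bibitem{Hi} H.~Hironaka,
{\em Resolution of singularities of an algebraic variety over a field of
characteristic zero I, II,}
Ann. of Math. {\bf 79} p.~109--326 (1964).

\bibitem{K-S1} M.~Kashiwara and P.~Schapira,
{\em Sheaves on Manifolds,}
Grundlehren der Math. Wiss. {\bf 292} Springer-Verlag (1990).

\bibitem{K-S2} M.~Kashiwara and P.~Schapira,
{\em Constructibility and duality for simple holonomic modules on complex
symplectic manifolds,}
Amer. J. Math. {\bf 130} p.~207--237 (2008), arXiv:math/0512047.

\bibitem{K-S3} M.~Kashiwara and P.~Schapira,
{\em Deformation quantization modules,}
Ast\'erisque {\bf 345} (2012), arXiv:1003.3304.

\bibitem{P-S} P.~Polesello and P.~Schapira,
{\em Stacks of quantization-deformation modules on complex symplectic
manifolds,}
Int. Math. Res. Notices {\bf 49} p.~2637--2664 (2004).

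\bibitem{Sa} C.~Sabbah,
{\em On a twisted de Rham complex, II,}
arXiv:1012.3818.

\bibitem{S-S} C.~Sabbah and M.~Saito,
{\em Kontsevich's conjecture on an algebraic formula for vanishing cycles of
local systems,}
Algebraic Geometry {\bf 1} p.~107--130 (2014), arXiv:1212.0436.

\bibitem{Sc} P.~Schapira,
{\em Deformation quantization modules on complex symplectic manifolds,}
Contemp. Math. {\bf 450} (2008), arXiv:0704.3007.

\bibitem{St} J.~Steenbrink,
{\em Limits of Hodge structures,}
Invent. Math. {\bf 31} p.~229--257 (1976).

\bibitem{We} R.~O.~Wells,
{\em Comparison of de Rham and Dolbeault cohomology for proper surjective
mappings,}
Pacific J. Math. {\bf 53} p.~281--300 (1974).

\end{thebibliography}
\end{document}
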